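# Anisotropic micropolar fluids subject to a uniform microtorque: the global dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour, for data of any size, of a viscous incompressible micropolar fluid on the three-torus whose anisotropic microstructure is driven by a constant microtorque. Leray–Hopf solutions exist for all finite-energy data. Every one of them converges strongly to a single state in which the fluid is at rest and the microstructure spins, at almost every point, about one of its principal axes. For a dense $G_\delta$ set of data this is an axis of largest inertia, for every solution and at almost every point. This proves, for generic data in the energy space, the global attraction conjectured by Remond-Tiedrez and Tice for oblate and oblong microstructure, and extends it to three distinct moments of inertia.

The microinertia does not diffuse, and the energy inequality makes the velocities only square integrable in time. We obtain compactness of the orbit from a normal form for the velocities and a two-point estimate that is uniform over all length scales. The major axis is selected by a fine-scale instability, which we detect along a single fluid particle.

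## 1. Introduction

### 1.1. Brief description of the model

In Eringen's theory of micropolar fluids [9], each fluid particle carries a small rigid body. Besides the velocity $u$ and the pressure $p$, the unknowns are the angular velocity $\omega$ of that body and its inertia tensor $J$, a positive definite symmetric matrix called the *microinertia*. On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, under the constant microtorque $\tau e_3$, they satisfy

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=(\mu+\kappa/2)\Delta u+\kappa\nabla\times\omega,\qquad \nabla\cdot u=0,\\
J(\partial_t\omega+u\cdot\nabla\omega)+\omega\times J\omega=\kappa\nabla\times u-2\kappa\omega+\mathcal L\omega+\tau e_3,\\
\partial_tJ+u\cdot\nabla J=[\Omega,J].
\end{cases}\tag{1.1}
$$

Here $\mathcal L=(\tilde\alpha-\tilde\gamma)\nabla\nabla\cdot{}+\tilde\gamma\Delta$ and $\Omega z=\omega\times z$.

Put $\sigma=\tau/(2\kappa)$, and let $R(t)$ be the rotation by the angle $\sigma t$ about $e_3$. If $e_3$ is an eigenvector of $J_\infty(x)$ for almost every $x$, then

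$$
u=0,\qquad \omega=\sigma e_3,\qquad J(t,x)=R(t)J_\infty(x)R(t)^T\tag{1.2}
$$

solves (1.1). Following [15], we call these solutions *energetic equilibria*. They form an infinite-dimensional, non-compact family, since both the principal axis aligned with $e_3$ and the phase of the rotation may depend measurably on $x$.

Remond-Tiedrez and Tice studied microinertia with spectrum $\{\lambda,\lambda,\nu\}$. They proved that the steady state $J=\operatorname{diag}(\lambda,\lambda,\nu)$ is unstable in the *oblong* case $\lambda>\nu$ [15], and asymptotically stable under small smooth perturbations in the *oblate* case $\nu>\lambda$ [16]. In [15, Section 2.3] they conjectured the following global picture.

- For oblate microstructure the steady state is globally attracting.
- For oblong microstructure this role is played by the time-periodic states (1.2) whose symmetry axis is perpendicular to $e_3$.

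In both cases the prediction is that the microstructure ends up spinning about an axis of largest inertia. That conjecture is the subject of this paper.

### 1.2. A brief summary of techniques and difficulties

Write $\theta=\omega-\sigma e_3$ and $U=(u,\theta)$, and let $\overline\lambda$ be an upper bound for the eigenvalues of $J$. Smooth solutions satisfy $\mathcal E'+\mathcal D=0$ (see [15]), where

$$
\begin{aligned}
\mathcal E&=\int_{\mathbb T^3}\tfrac12|u|^2+\tfrac12J\theta\cdot\theta+\tfrac{\sigma^2}2(\overline\lambda-J_{33}),\\
\mathcal D&=\int_{\mathbb T^3}\mu|\nabla u|^2+2\kappa\left|\tfrac12\nabla\times u-\theta\right|^2+\tilde\alpha|\nabla\cdot\theta|^2+\tilde\gamma|\nabla\times\theta|^2 .
\end{aligned}
$$

This Lyapunov functional leaves three problems open.

1. It gives $U\in L^2_tH^1_x$ but no integrability of $U$ in time. The flow could therefore mix $J$ forever, and the orbit need not be precompact.
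2. A precompact orbit could still drift along the family (1.2).
3. Energetic equilibria exist at a continuum of energy levels, so an instability need not release a definite amount of energy.

Near the steady state, [16] obtains decay from high regularity and smallness. Neither is available for large data, and solutions are not known to be unique. We use instead the balance laws for linear and angular momentum, as explained in Section 2.

### 1.3. Statement of the main results

**Definition 1.1 (Global assumptions).** The constants $\mu,\kappa,\tilde\alpha,\tilde\gamma,\tau$ are positive, and $0<\underline\lambda\le\overline\lambda$. We let $\mathcal H$ be the space of $(u,\theta)\in L^2(\mathbb T^3;\mathbb R^3\times\mathbb R^3)$ with $\nabla\cdot u=0$ and $\int u=0$. We let $\mathcal J$ be the set of measurable symmetric matrix fields with $\underline\lambda I\le J\le\overline\lambda I$.

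The condition $\int u=0$ is a choice of Galilean frame. On $\mathcal H$ we have $\mathcal D\asymp\|U\|_{H^1}^2$.

Set $D_tf=\partial_tf+\nabla\cdot(uf)$. By the third equation of (1.1), the left-hand side of the second is $D_t(J\omega)$.

**Definition 1.2 (Leray–Hopf solutions).** A Leray–Hopf solution with data $(U_0,J_0)\in\mathcal H\times\mathcal J$ is a pair $(U,J)$ with the following properties.

1. $U\in C_w([0,\infty);\mathcal H)\cap L^2_{\rm loc}([0,\infty);H^1)$, $J\in C([0,\infty);L^2)$, $J(t)\in\mathcal J$, and $(U,J)(0)=(U_0,J_0)$.
2. The system (1.1), written in terms of $D_tu$, $D_t(J\omega)$ and $D_tJ$, holds in distributions for some $p$.
3. For $s=0$ and almost every $s>0$, and for all $t\ge s$, we have $\mathcal E(t)+\int_s^t\mathcal D\le\mathcal E(s)$.

**Theorem 1.3 (Existence and convergence).** *Every $(U_0,J_0)\in\mathcal H\times\mathcal J$ admits a Leray–Hopf solution. For every Leray–Hopf solution there is $J_\infty\in\mathcal J$, with $e_3\times J_\infty e_3=0$ almost everywhere, such that*

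$$
\lim_{t\to\infty}\Big(\|u(t)\|_{L^2}+\|\omega(t)-\sigma e_3\|_{L^2}+\|J(t)-R(t)J_\infty R(t)^T\|_{L^p}\Big)=0
$$

*for all $1\le p<\infty$. Moreover, almost every particle path $X(t,y)$ has a limit $X_\infty(y)$. The map $X_\infty$ preserves measure, and $J_\infty(X_\infty(y))$ has the same eigenvalues as $J_0(y)$ for almost every $y$.*

The second theorem identifies the axis. Fix $0<\lambda_1\le\lambda_2\le\lambda_3$ with $\lambda_1<\lambda_3$. Let $\mathcal X$ be the set of measurable symmetric matrix fields having these eigenvalues almost everywhere. It is a complete metric space for the $L^2$ distance.

**Theorem 1.4 (Selection of the major axis).** *Let $\mathcal R$ be the set of data in $\mathcal H\times\mathcal X$ for which every Leray–Hopf solution satisfies*

$$
J_\infty e_3=\lambda_3e_3\quad\text{almost everywhere.}
$$

*Then $\mathcal R$ is a dense $G_\delta$ subset of $\mathcal H\times\mathcal X$. In fact, for every $U_0\in\mathcal H$, the set $\{J_0:(U_0,J_0)\in\mathcal R\}$ is a dense $G_\delta$ subset of $\mathcal X$.*

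Specializing to a repeated eigenvalue gives the conjectured picture.

**Corollary 1.5.** *Suppose the spectrum is $\{\lambda,\lambda,\nu\}$. Every Leray–Hopf solution with data in $\mathcal R$ satisfies $(u,\omega)\to(0,\sigma e_3)$ in $L^2$, and the following limits hold in $L^p$ for all $p<\infty$.*

1. *If $\nu>\lambda$, then $J(t)\to\operatorname{diag}(\lambda,\lambda,\nu)$.*
2. *If $\lambda>\nu$, then $J(t)-\lambda I-(\nu-\lambda)R(t)n\otimes R(t)n\to0$ for a measurable unit vector field $n\perp e_3$.*

**Remark 1.6 (Scope).** The restriction to generic data cannot be dropped, because (1.2) is a solution for any choice of principal axes.

The convergence also cannot be made uniform. Let $J_0=\lambda I+(\nu-\lambda)n_0\otimes n_0$, where $\nu\neq\lambda$ and $n_0:\mathbb T^3\to S^2$ is smooth and has nonzero degree on $\mathbb T^2\times\{0\}$. If $J$ remains continuous in $(t,x)$, then by homotopy invariance its axis field is onto $S^2$ at all times. Hence $\|e_3\times J(t)e_3\|_{L^\infty}=|\nu-\lambda|/2$ for all $t$. The same function tends to zero in $L^2$, so every Hölder norm of $J(t)$ tends to infinity.

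We do not obtain a rate of convergence, and we make no claim of genericity in smooth topologies.

### 1.4. Previous work

For isotropic microstructure, where $J$ is a constant scalar, the existence theory goes back to Galdi and Rionero [11] and Łukaszewicz [13]. See [2] for variable density and [17] for stability under applied microtorques. For anisotropic microstructure the closest results are those of [15, 16]. The stability theorem of [16] assumes that $U_0$ is small in $H^8$ and that $J_0$ is close to the steady state in $H^9$. We are not aware of an earlier global result for (1.1) with large data. We take from those papers the Lyapunov functional, and the observation that the precession term gives dissipative control of $(J_{13},J_{23})$.

Theorem 1.3 is analogous to Zhukovsky's theorem for a rigid body with a liquid-filled cavity [8, 10], in which the undamped variable is finite-dimensional. When the undamped variable is a transported field, as in the Stokes-transport system, convergence has been proved near stable profiles; see for example [5].

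Several of our tools have known antecedents.

- The existence proof adapts the theory of inhomogeneous fluids [12] and uses the transport theory of DiPerna–Lions and Ambrosio [7, 1].
- Lemma 5.1 is a compensating-functional argument of Kawashima type, and Lemma 5.2 is in the spirit of classical averaging.
- Two-point functionals were used by Bresch and Jabin [3] to propagate compactness over finite times.
- Section 8 uses an exhaustion argument of Brezis–Browder type [4]. It also borrows from convex integration, as in [6], the device of adding weakly small oscillations inside a relaxed set.

## 2. Strategy and difficulties

### 2.1. Conservative formulation

Define $\mathcal A=(\mathcal A_1,\mathcal A_2)$ on $\mathcal H$ by

$$
\mathcal A_1U=-(\mu+\kappa/2)\Delta u-\kappa\nabla\times\theta,\qquad
\mathcal A_2U=-\mathcal L\theta+2\kappa\theta-\kappa\nabla\times u,
$$

so that $\langle\mathcal AU,U\rangle=\mathcal D$. With $\mathbb P$ the Leray projection, (1.1) reads

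$$
\partial_tu+\mathbb P\nabla\cdot(u\otimes u)+\mathcal A_1U=0,\qquad D_t(J\omega)+\mathcal A_2U=0,\qquad D_tJ=[\Omega,J].\tag{2.1}
$$

### 2.2. Lack of compactness

Let $a$ be the horizontal part of $Je_3$. We first show that $a\in L^2_tH^{-1}_x$. Applying $\mathcal A^{-1}$ to (2.1) then writes $U$ as the material derivative of a decaying field, plus a quadratic remainder that is integrable in time. This controls the transport of $J$ and its rotation about $e_3$.

The rotation by the horizontal part of $\theta$ needs a different idea. When we compare $J$ at two points, this rotation enters only through products of an increment of $\theta$ with $a$. Such products are bounded by $\|\nabla\theta\|_{L^2}\|a\|_{H^{-1}}$, uniformly in the length scale. This gives compactness of the orbit. A one-point version of the computation gives weak convergence, and the two together give strong convergence.

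### 2.3. The continuum of energy levels

Suppose the limit spins about a minor axis on a set of positive measure. We add to $J_0$ a wave of amplitude $\delta$ and very short wavelength $r$. It is carried passively until times of order $r^{-2}$, when it feels the instability. We show that it releases an energy $K\delta^2$, with $K$ as large as we wish, while increasing $\|J_0\|_{L^2}^2$ by only $\delta^2$. A succession of such waves therefore releases almost all of the energy at a small cost in $L^2$. To deal with nonuniqueness, we work with the largest final energy among all solutions with the given data.

## 3. Notation

We write $e=e_3$ and $(a\otimes b)z=(b\cdot z)a$. The Frobenius product is $A:B$, and $(\nabla u)_{ij}=\partial_ju_i$. The matrix $\operatorname{ten}\xi$ is defined by $(\operatorname{ten}\xi)z=\xi\times z$. We put $E_i=\operatorname{ten}e_i$ and $\Theta=\operatorname{ten}\theta$, so that $\Omega=\sigma E_3+\Theta$ and $R(t)=\exp(\sigma tE_3)$.

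The microinertia is decomposed as follows:

$$
h=Je\cdot e,\quad a=Je-he,\quad b=e\times a,\quad J^{\rm off}=a\otimes e+e\otimes a,\quad S=J-J^{\rm off}.
$$

We call $S$ the block-diagonal part of $J$ and $J^{\rm off}$ its off-diagonal part. In the rotating frame we write $\hat J=R^TJR$ and $\hat S=R^TSR$.

The improved dissipation and the remaining dissipation are

$$
\mathcal D_+=\mathcal D+\|a\|_{H^{-1}}^2,\qquad \varepsilon(T)=\int_T^\infty\mathcal D\,dt .
$$

Constants in $\lesssim$ and $O(\cdot)$ may depend on the constants of Definition 1.1 and on an upper bound for $\mathcal E(0)$. Any further dependence is indicated. In particular $\varepsilon(T)\lesssim1$ and $\|U(t)\|_{L^2}\lesssim1$.

## 4. Leray–Hopf solutions

We begin by recalling what we need from transport theory.

**Lemma 4.1 (Calculus along the flow; [7, 1]).** *Let $u\in L^2_{\rm loc}([0,\infty);H^1)$ be divergence-free. There is a flow $X$ such that each $X(t,\cdot)$ preserves measure and, for almost every $y$, $X(\cdot,y)$ is an absolutely continuous integral curve of $u$ starting at $y$. If $f\in C_w([0,\infty);L^2)$ and $D_tf=F\in L^1_{\rm loc}([0,\infty);L^1)$, then for each $t$ and almost every $y$,*

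$$
f(t,X(t,y))=f(0,y)+\int_0^tF(s,X(s,y))\,ds .
$$

The last formula follows by mollifying $f$ and using the commutator lemma of [7]. It justifies the product and chain rules for $D_t$ used below, including those in two sets of variables.

Let $Q(t,y)\in SO(3)$ solve $\partial_tQ=\Omega(t,X)Q$ with $Q(0)=I$. By the lemma, a bounded weakly continuous solution of $D_tJ=[\Omega,J]$ satisfies

$$
J(t,X(t,y))=Q(t,y)J_0(y)Q(t,y)^T.\tag{4.1}
$$

In particular $\|J(t)\|_{L^2}$ is constant, so $J$ is strongly continuous in $L^2$.

The next result requires only weak convergence of the microinertia, which will be essential in Sections 7 and 8.

**Proposition 4.2 (Sequential stability).** *Let $(U^n,J^n)$ be Leray–Hopf solutions with $U_0^n\to U_0$ and $J_0^n\rightharpoonup J_0$ in $L^2$. There are a subsequence and a Leray–Hopf solution $(U,J)$ with data $(U_0,J_0)$ such that*

$$
J^n(t)\rightharpoonup J(t)\ \text{ for all }t,\qquad \mathcal E^n(t)\to\mathcal E(t)\ \text{ for almost all }t .
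$$

*If $J_0^n\to J_0$ strongly in $L^2$, then $J^n(t)\to J(t)$ strongly for all $t$.*

*Proof.* Work on $[0,T]$ and diagonalize. Along a subsequence, $U^n\rightharpoonup U$ in $L^2H^1$. The fields $u^n$, $J^n$ and $J^n\omega^n$ are bounded in $L^\infty L^2$, and by (2.1) their time derivatives are bounded in $L^2H^{-3}$. We may therefore assume that they converge in $C([0,T];H^{-1})$.

The product of such a sequence with one converging weakly in $L^2H^1$ converges, against smooth test functions, to the product of the limits. This identifies the limit of $J^n\omega^n$ as $J\omega$ and lets us pass to the limit in (2.1). It also gives

$$
\int_0^T\!\!\int|u^n-u|^2+J^n(\omega^n-\omega)\cdot(\omega^n-\omega)\to0,
$$

as one sees by expanding the integrand. Thus $U^n\to U$ in $L^2L^2$. Since $\mathcal E$ is affine in $J$, a further subsequence satisfies $\mathcal E^n(t)\to\mathcal E(t)$ for $t=0$ and almost every $t$.

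By (4.1), $J$ is strongly continuous, so $\omega=J^{-1}(J\omega)$ is weakly continuous. The energy inequality passes to the limit for almost every $t\geq s$, and extends to all $t\geq s$ by lower semicontinuity. The last assertion follows from conservation of the $L^2$ norm of the microinertia. ∎

**Proposition 4.3 (Existence).** *Every $(U_0,J_0)\in\mathcal H\times\mathcal J$ admits a Leray–Hopf solution.*

*Proof.* Let $P_n$ be the orthogonal projection onto the space $\mathcal H_n\subset\mathcal H$ of trigonometric polynomials of degree at most $n$. Given $\tilde U\in C([0,n];\mathcal H_n)$, define $J$ by (4.1), using $\tilde u$ and $\tilde\omega=\sigma e+\tilde\theta$. Then $J(t)\in\mathcal J$, and $J\in C([0,n];L^2)$ depends continuously on $\tilde U$.

Let $U\in C^1([0,n];\mathcal H_n)$ solve the linear ordinary differential equation

$$
P_n\Big(\big(\partial_tu+\tilde u\cdot\nabla u,\ J(\partial_t\omega+\tilde u\cdot\nabla\omega)+\tilde\omega\times J\omega\big)+\mathcal AU\Big)=0,\qquad U(0)=P_nU_0 .
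$$

Its mass matrix is uniformly positive definite. Test with $(u,\omega)$ and use $\frac12[\tilde\Omega,J]\omega\cdot\omega=(\tilde\omega\times J\omega)\cdot\omega$ to get

$$
\frac d{dt}\int\tfrac12\big(|u|^2+J\omega\cdot\omega\big)=-\mathcal D-2\kappa\sigma\int\theta_3\le C .
$$

Hence $\tilde U\mapsto U$ maps a large ball of $C([0,n];\mathcal H_n)$ continuously into an equi-Lipschitz subset of itself. Schauder's theorem gives a fixed point $(U^n,J^n)$.

At the fixed point, testing with $(0,\sigma e)$ gives $\frac d{dt}\int\sigma e\cdot J\omega=-2\kappa\sigma\int\theta_3$. Since

$$
\tfrac12J\omega\cdot\omega-\sigma e\cdot J\omega=\tfrac12J\theta\cdot\theta-\tfrac{\sigma^2}2h,
$$

we obtain $\mathcal E'+\mathcal D=0$. The proof of Proposition 4.2 now applies. The time-derivative bound holds for the Fourier truncation of $J^n\omega^n$, which differs from $J^n\omega^n$ by $O(1/n)$ in $L^\infty H^{-1}$. ∎

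## 5. A priori estimates

Throughout this section $(U,J)$ is an arbitrary Leray–Hopf solution.

### 5.1. Improvement of the dissipation

Set $w=J\omega-\sigma he=J\theta+\sigma a$ and $W=(u,w)$. By (2.1) and Lemma A.1,

$$
D_th=-2\theta\cdot b,\qquad D_ta=\sigma e\times a+O(|\theta|),\qquad D_tw+\mathcal A_2U=2\sigma(\theta\cdot b)e.\tag{5.1}
$$

**Lemma 5.1.** *For every $T\ge0$,*

$$
\|W(T)\|_{H^{-1}}^2+\|a(T)\|_{H^{-1}}^2+\int_T^\infty\mathcal D_+\lesssim\varepsilon(T).
$$

*Proof.* By (2.1), (5.1) and $H^1\subset L^4$,

$$
\|\partial_tW\|_{H^{-1}}\lesssim\mathcal D^{1/2}+\mathcal D,\qquad \|\partial_ta-\sigma e\times a\|_{H^{-1}}\lesssim\mathcal D^{1/2}.
$$

So $W$ and $a$ are locally absolutely continuous in $H^{-1}$. Put

$$
\mathcal N=\|W\|_{H^{-1}}^2+\|a\|_{H^{-1}}^2,\qquad Y=(e\times w,a)_{H^{-1}}.
$$

Then $|Y|\le\mathcal N\lesssim\min(1,\mathcal D_+)$. Using $(e\times a,a)_{H^{-1}}=0$ and $(e\times w,e\times a)_{H^{-1}}=(w,a)_{H^{-1}}$, we find

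$$
|\mathcal N'|\lesssim(\mathcal D\mathcal D_+)^{1/2},\qquad Y'=\sigma^2\|a\|_{H^{-1}}^2+O\big((\mathcal D\mathcal D_+)^{1/2}\big).
$$

Therefore $\frac{\sigma^2}2\mathcal D_+\le Y'+C\mathcal D$. Since $Y$ is bounded, $\mathcal D_+$ is integrable. Then $\mathcal N$ and $\mathcal N'$ are integrable, so $\mathcal N(t)\to0$. Integration over $(T,\infty)$ gives

$$
\int_T^\infty\mathcal D_+\lesssim\mathcal N(T)+\varepsilon(T),\qquad \mathcal N(T)\lesssim\varepsilon(T)^{1/2}\Big(\int_T^\infty\mathcal D_+\Big)^{1/2}.
$$

Young's inequality concludes the proof. ∎

### 5.2. A normal form for the velocities

**Lemma 5.2 (Normal form).** *The field $V=(v,\eta)=\mathcal A^{-1}W$ satisfies $\nabla\cdot v=0$ and*

$$
D_tv=-u+q,\qquad D_t\eta=-\theta+\rho,\tag{5.2}
$$

*where*

$$
\|V(t)\|_{H^1}^2\lesssim\varepsilon(t),\qquad \|V\|_{H^2}\lesssim1,\qquad \|v\|_{H^2}^2+\|\eta\|_{H^1}^2+\|q\|_{W^{1,1}}+\|\rho\|_{L^1}\lesssim\mathcal D_+ .
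$$

*Proof.* The operator $\mathcal A$ has constant coefficients and is coercive. By the Mikhlin multiplier theorem, $\mathcal A^{-1}$ gains two derivatives in $W^{s,p}$ for $1<p<\infty$. The bounds on $V$ follow from this, Lemma 5.1, and the equation $-(\mu+\kappa/2)\Delta v=u+\kappa\nabla\times\eta$.

By (2.1) and (5.1), $\partial_tV+U=(q_0,\rho_0)$, where

$$
\mathcal A(q_0,\rho_0)=\big(-\mathbb P\nabla\cdot(u\otimes u),\ -\nabla\cdot(uw)+2\sigma(\theta\cdot b)e\big).\tag{5.3}
$$

We have $\|f\varphi\|_{H^1}\lesssim\|f\|_{H^1}\|\varphi\|_{W^{1,6}}$, so by duality

$$
\|fg\|_{W^{-1,6/5}}\lesssim\|f\|_{H^1}\|g\|_{H^{-1}}.
$$

Thus the right-hand side of (5.3) is $O(\mathcal D_+)$ in $W^{-2,6/5}$, and $\|\rho_0\|_{L^{6/5}}\lesssim\mathcal D_+$. The first component of (5.3) reads

$$
-(\mu+\kappa/2)\Delta q_0=\kappa\nabla\times\rho_0-\mathbb P\nabla\cdot(u\otimes u),
$$

and gives $\|q_0\|_{W^{1,6/5}}\lesssim\mathcal D_+$. Finally take $q=q_0+u\cdot\nabla v$ and $\rho=\rho_0+u\cdot\nabla\eta$. The added terms are bounded by $\|u\|_{H^1}\|v\|_{H^2}$ in $W^{1,1}$ and by $\|u\|_{L^2}\|\eta\|_{H^1}$ in $L^1$, respectively. ∎

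### 5.3. Estimates for the flow map

We lift $X$ to $\mathbb R^3$. For almost every $y$, let $A(t,y)$ solve $\partial_tA=\nabla u(t,X)A$ with $A(0)=I$. Then $\det A=1$. Put $\ell=A^{-T}e_1$.

**Lemma 5.3 (Bounded displacement and stretching).** *For almost every $y$, $X(t,y)$ converges as $t\to\infty$. For $0\le T\le t$,*

$$
\|X(t)-X(T)\|_{L^1}\lesssim\varepsilon(T)^{1/2},\qquad \int\big|\log|\ell(t,y)|\big|\,dy\lesssim1 .
$$

*Proof.* By (5.2), $\frac d{dt}\big(X+v(t,X)\big)=q(t,X)$, and $q\in L^1((0,\infty)\times\mathbb T^3)$. By Agmon's inequality and Lemma 5.2, $v$ is continuous and $\|v(t)\|_{L^\infty}\to0$. This gives the convergence and the first estimate.

Let $\hat\ell=\ell/|\ell|$. We have $\ell'=-(\nabla u)^T\ell$ and $D_t\nabla v=-\nabla u+\nabla q-\nabla v\nabla u$. Along a path, therefore,

$$
\Big|\frac d{dt}\big(\log|\ell|-\hat\ell\cdot\nabla v\,\hat\ell\big)\Big|\lesssim|\nabla q|+|\nabla u||\nabla v| .
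$$

Integrate in $t$ and $y$ and use Lemmas 5.1 and 5.2. ∎

### 5.4. Oscillation of the microinertia

Fix a smooth, even, nonnegative function $k$, supported in the unit ball, with $\int k=1$. For $0<r<1/4$ let $k_r=r^{-3}k(\cdot/r)$. In this subsection we write $\mathsf df=f(x)-f(x')$, the kernel $k_r$ is evaluated at $x-x'$, and double integrals are over $\mathbb T^3\times\mathbb T^3$. For $p\in\{1,2\}$ and $j\le2$,

$$
\iint|\nabla^jk_r|\,|\mathsf df|^p\lesssim r^{p-j}\|\nabla f\|_{L^p}^p.\tag{5.4}
$$

Define $\operatorname{osc}_r(J)=\iint k_r|\mathsf dJ|^2$.

**Proposition 5.4 (Two-point estimate).** *There is a constant $C$, independent of $r$, such that for $0\le T\le t$,*

$$
\operatorname{osc}_r(J(t))\le\operatorname{osc}_r(J(T))+C\varepsilon(T)^{1/2}.
$$

*Proof.* Put

$$
\Gamma=J(x):J(x'),\qquad c_i=[E_i,J(x)]:J(x'),\qquad \mathbf D_t=\partial_t+u(x)\cdot\nabla_x+u(x')\cdot\nabla_{x'}.
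$$

Then $\operatorname{osc}_r(J)=2\|J\|_{L^2}^2-2\iint k_r\Gamma$, and the first term is conserved. By Lemma A.1(1),

$$
\mathbf D_t\Gamma=\mathsf d\theta\cdot c,\qquad |\mathbf D_tc_3|\lesssim|\theta(x)|+|\theta(x')| .
$$

In both derivatives the terms containing $\sigma E_3$ cancel.

**Step 1: The corrected functional.** Let

$$
\Phi=\iint(k_r+\nabla k_r\cdot\mathsf dv)\,\Gamma+k_r\,\mathsf d\eta_3\,c_3 .
$$

By (5.4) and Lemma 5.2, $|\Phi-\iint k_r\Gamma|\lesssim\|V\|_{H^1}\lesssim\varepsilon(t)^{1/2}$. When we differentiate $\Phi$ and use (5.2), the terms $(\nabla k_r\cdot\mathsf du)\Gamma$ and $k_r\,\mathsf d\theta_3\,c_3$ cancel. What remains is

$$
\begin{aligned}
\Phi'={}&\iint k_r(\mathsf d\theta_1\,c_1+\mathsf d\theta_2\,c_2)\\
&+\iint\big(\nabla^2k_r:\mathsf du\otimes\mathsf dv+\nabla k_r\cdot\mathsf dq\big)\Gamma+(\nabla k_r\cdot\mathsf dv)(\mathsf d\theta\cdot c)\\
&+\iint\big((\nabla k_r\cdot\mathsf du)\,\mathsf d\eta_3+k_r\,\mathsf d\rho_3\big)c_3+k_r\,\mathsf d\eta_3\,\mathbf D_tc_3 .
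\end{aligned}
$$

Since $\Gamma$ and $c$ are bounded, (5.4) bounds the last two lines by

$$
C\big(\|U\|_{H^1}\|V\|_{H^1}+\|\nabla q\|_{L^1}+\|\rho\|_{L^1}\big)\lesssim\mathcal D_+ .
$$

**Step 2: The horizontal rotation.** By Lemma A.1(2), for $i=1,2$,

$$
c_i=[E_i,J^{\rm off}(x)]:S(x')+[E_i,S(x)]:J^{\rm off}(x').
$$

Exchange $x$ and $x'$ in the second term. The first line of $\Phi'$ becomes a finite linear combination of integrals $\int a_jg\,dx$, where

$$
g(x)=\int k_r(x-x')\big(\theta_i(x)-\theta_i(x')\big)S_{lm}(x')\,dx' .
$$

The gradient of $g$ involves no derivative of $S$:

$$
\nabla g=(k_r*S_{lm})\nabla\theta_i+\int\nabla k_r\,\mathsf d\theta_i\,S_{lm}(x')\,dx' .
$$

Since $\int|\nabla k_r(z)||z|\,dz\lesssim1$, Minkowski's inequality gives $\|g\|_{H^1}\lesssim\|\nabla\theta\|_{L^2}$, uniformly in $r$. Hence

$$
\Big|\int a_jg\Big|\lesssim\|a\|_{H^{-1}}\|\nabla\theta\|_{L^2}\lesssim\mathcal D_+ .
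$$

Thus $|\Phi'|\lesssim\mathcal D_+$, and Lemma 5.1 finishes the proof. ∎

We next record the corresponding estimate at a fixed scale.

**Proposition 5.5 (One-point estimate).** *For $\varphi\in C^2(\mathbb T^3)$ and $0\le T\le t$,*

$$
\Big|\int\varphi\,\big(\hat J(t)-\hat J(T)\big)\Big|\lesssim\|\varphi\|_{C^2}\,\varepsilon(T)^{1/2}.
$$

*Proof.* The off-diagonal part is controlled by Lemma 5.1. We have $D_t\hat J=R^T[\Theta,J]R$, so Lemma A.1(2) gives

$$
D_t\hat S=\theta_3[E_3,\hat S]+F,\qquad F=R^T[\theta_1E_1+\theta_2E_2,J^{\rm off}]R .
$$

In particular $|D_t\hat S|\lesssim|\theta|$. Put $\Psi=\int(\varphi+v\cdot\nabla\varphi)\hat S+\varphi\eta_3[E_3,\hat S]$. By (5.2),

$$
\begin{aligned}
\Psi'=\int{}&\varphi F+(q\cdot\nabla\varphi+\nabla^2\varphi:u\otimes v)\hat S+(v\cdot\nabla\varphi)D_t\hat S\\
&+(\eta_3\,u\cdot\nabla\varphi+\varphi\rho_3)[E_3,\hat S]+\varphi\eta_3[E_3,D_t\hat S].
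\end{aligned}
$$

The first term is bounded by $C\|\varphi\theta\|_{H^1}\|a\|_{H^{-1}}$, and the others are controlled by Lemma 5.2. Hence $|\Psi'|\lesssim\|\varphi\|_{C^2}\mathcal D_+$. Since $|\Psi-\int\varphi\hat S|\lesssim\|\varphi\|_{C^1}\varepsilon(t)^{1/2}$, the claim follows. ∎

### 5.5. Synthesis

**Theorem 5.6 (A priori estimate).** *For $0<r<1/4$ and $0\le T_1\le T_2\le t$,*

$$
\|\hat J(t)-\hat J(T_2)\|_{L^2}^2\lesssim\operatorname{osc}_r(J(T_1))+\varepsilon(T_1)^{1/2}+r^{-10}\varepsilon(T_2).
$$

*Proof.* By Jensen's inequality, $\|\hat J-k_r*\hat J\|_{L^2}^2\le\operatorname{osc}_r(\hat J)=\operatorname{osc}_r(J)$. Proposition 5.4 bounds this at times $T_2$ and $t$. To bound $k_r*(\hat J(t)-\hat J(T_2))$, apply Proposition 5.5 to $\varphi=k_r(x-\cdot)$, whose $C^2$ norm is $O(r^{-5})$. ∎

## 6. Convergence

*Proof of Theorem 1.3.* Existence is Proposition 4.3. Consider any Leray–Hopf solution. In Theorem 5.6 choose first $T_1$ large, then $r$ small, and then $T_2$ large. This shows that $\hat J(t)$ is Cauchy in $L^2$. Being uniformly bounded, it converges in every $L^p$, $p<\infty$, to some $J_\infty\in\mathcal J$. By Lemma 5.1, the off-diagonal part of $J_\infty$ vanishes.

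Put $h_\infty=J_\infty e\cdot e$ and

$$
\mathcal E_\infty=\frac{\sigma^2}2\int(\overline\lambda-h_\infty).\tag{6.1}
$$

The last term of $\mathcal E(t)$ converges to $\mathcal E_\infty$. Since $U\in L^2_tL^2_x$, there are times $s_j\to\infty$ from which the energy inequality holds and at which $\|U(s_j)\|_{L^2}\to0$. Hence $\limsup\mathcal E(t)\le\mathcal E_\infty$. It follows that $\|U(t)\|_{L^2}\to0$ and $\mathcal E(t)\to\mathcal E_\infty$.

The paths converge by Lemma 5.3, and $X_\infty$ preserves measure by dominated convergence. Approximating $J_\infty$ by continuous fields shows that $\hat J(t)\circ X(t)\to J_\infty\circ X_\infty$ in $L^2$. The statement on eigenvalues now follows from (4.1). ∎

For later use we note that

$$
\varepsilon(T)\le\mathcal E(T)-\mathcal E_\infty\quad\text{for almost every }T.\tag{6.2}
$$

Define the *largest final energy* by

$$
\mathfrak e(U_0,J_0)=\sup\{\mathcal E_\infty:\ (U,J)\text{ is a Leray–Hopf solution with data }(U_0,J_0)\}.
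$$

It lies in $[0,\mathcal E(0)]$.

**Lemma 6.1.** *The function $\mathfrak e$ is upper semicontinuous when $\mathcal H$ has the strong topology and $\mathcal J$ has the weak $L^2$ topology.*

*Proof.* The weak topology on $\mathcal J$ is metrizable. Given convergent data, choose solutions that attain the supremum up to $1/n$, and apply Proposition 4.2 along a subsequence realizing the upper limit. For almost every $T$,

$$
\limsup_n\mathcal E_\infty^n\le\lim_n\mathcal E^n(T)=\mathcal E(T).
$$

Now let $T\to\infty$. ∎

## 7. Fine-scale instability

Fix $\lambda_*\in(\underline\lambda,\overline\lambda)$ and $\varrho>0$. Call a symmetric matrix $\Lambda$ *split* if its eigenvalues lie in

$$
[\underline\lambda+\varrho,\lambda_*-\varrho]\cup[\lambda_*+\varrho,\overline\lambda-\varrho]
$$

and each interval contains at least one of them. Let $\Pi$ be the spectral projection of $\Lambda$ for the upper interval, and $\Pi^\perp=I-\Pi$. The space

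$$
\mathcal T(\Lambda)=\{B\text{ symmetric}:\ \Pi B\Pi=\Pi^\perp B\Pi^\perp=0\}
$$

is two-dimensional and depends continuously on $\Lambda$.

Fix $U_0\in\mathcal H$ and a field $J_0$ that is split almost everywhere. Choose a measurable orthonormal basis $B_1(x),B_2(x)$ of $\mathcal T(J_0(x))$. For $0<\delta<\varrho$ and $N\in\mathbb N$ set

$$
J_0^{\delta,N}=J_0+\delta\big(\cos(x_1/r)B_1+\sin(x_1/r)B_2\big),\qquad r=\frac1{2\pi N}.
$$

Then $J_0^{\delta,N}\in\mathcal J$, and

$$
\operatorname{tr}J_0^{\delta,N}=\operatorname{tr}J_0,\qquad |J_0^{\delta,N}|^2=|J_0|^2+\delta^2,\qquad J_0^{\delta,N}\rightharpoonup J_0\ \text{ as }N\to\infty.\tag{7.1}
$$

The goal of this section is the following result.

**Proposition 7.1 (Release of energy).** *Suppose that $\mathfrak e_0:=\mathfrak e(U_0,J_0)>\frac{\sigma^2}2(\overline\lambda-\lambda_*)$. For every $K>0$ there is $\delta\in(0,\varrho)$ such that*

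$$
\mathfrak e(U_0,J_0^{\delta,N})\le\mathfrak e_0-K\delta^2\quad\text{for all large }N .
$$

### 7.1. The equations seen from a particle

Consider a solution with data $(U_0,J_0^{\delta,N})$ and a particle label $y$. For a field $f$ and $z\in\mathbb R^3$ we now write

$$
f^\circ(t)=f(t,X(t,y)),\qquad f^\flat(t,z)=f(t,X(t,y)+rz),\qquad \mathsf df=f^\flat-f^\circ .
$$

With $Q=Q(t,y)$ as in (4.1), define the body-frame quantities

$$
\mathsf J=Q^TJ^\flat Q,\qquad \mathsf e=Q^Te,\qquad \Lambda=J_0^{\delta,N}(y)=Q^TJ^\circ Q .
$$

For almost every $y$, a change of variables gives $(D_tf)^\flat=\mathsf D_tf^\flat$ in distributions, where

$$
\mathsf D_tf=\partial_tf+r^{-1}\nabla_z\cdot(\mathsf du\,f).
$$

In particular,

$$
\mathsf D_t\mathsf J=[\operatorname{ten}(Q^T\mathsf d\theta),\mathsf J].\tag{7.2}
$$

Let $\mathsf w(z)=(1+|z|)^{-8}$, and define the weak norm

$$
\|f\|_*=\sup\Big\{\Big|\int\psi f\,dz\Big|:\ \psi\in C^2(\mathbb R^3),\ |\psi|+|\nabla\psi|+|\nabla^2\psi|\le\mathsf w\Big\}.
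$$

We write $O_*$ for bounds in this norm. Convolution with a Schwartz function is bounded for $\|\cdot\|_*$.

With $\zeta=(1-\Delta)^{-1}a$, define the following functions of $(t,y)$:

$$
\begin{gathered}
\mathfrak o=\int\mathsf w|\mathsf dJ|^2dz,\qquad \mathfrak v=r^{-2}\int\mathsf w|\mathsf dv|^2dz,\\
\mathfrak m=\mathfrak v+|\theta^\circ|^2+\int\mathsf w\Big(r^{-2}|\mathsf dU|^2+r^{-1}|\mathsf dq|+|\zeta^\flat|^2+|(\nabla\zeta)^\flat|^2\Big)dz .
\end{gathered}
$$

Since $X$ preserves measure, Lemmas 5.1 and 5.2 give, uniformly in $r$,

$$
\int_{\mathbb T^3}\Big(\mathfrak v(T)+\int_T^\infty\mathfrak m\,dt\Big)dy\lesssim\varepsilon(T).\tag{7.3}
$$

Also $a^\flat=\zeta^\flat-r^{-1}\nabla_z\cdot(\nabla\zeta)^\flat$ and $\mathsf e\times\mathsf J\mathsf e=Q^Tb^\flat$. Hence

$$
\|\mathsf e\times\mathsf J\mathsf e\|_*^2\lesssim r^{-2}\mathfrak m.\tag{7.4}
$$

We first show that the wave is carried passively over bounded times.

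**Lemma 7.2 (Frozen waves).** *Fix $\delta$ and $T$, and for each $N$ take any Leray–Hopf solution with data $(U_0,J_0^{\delta,N})$. Put $\phi(z)=y_1/r+\ell(T,y)\cdot z$. As $N\to\infty$, the function*

$$
y\mapsto\big\|\mathsf J(T)-J_0(y)-\delta\big(\cos\phi\,B_1(y)+\sin\phi\,B_2(y)\big)\big\|_*\tag{7.5}
$$

*tends to zero in measure.*

*Proof.* The velocity solves a heat equation whose forcing is bounded in $L^1(0,T;H^{-1/2})$, since $u\cdot\nabla u$ is bounded in $L^1L^{3/2}$. The heat semigroup maps $H^{-1/2}$ to $H^{5/4}$ with norm $O(1+t^{-7/8})$. So $u$ is bounded in $L^1(0,T;H^{5/4})$, uniformly in $N$.

Let $\psi$ be as in the definition of $\|\cdot\|_*$, and put $\psi_t(z)=\psi(A(T)A(t)^{-1}z)$. Then

$$
\partial_t\psi_t+((\nabla u)^\circ z)\cdot\nabla\psi_t=0,\qquad |\psi_t|+|\nabla\psi_t|\le C(M)\mathsf w,
$$

where $M(y)=\int_0^T|(\nabla u)^\circ|\,dt$ is bounded in $L^1(dy)$. By (7.2),

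$$
\Big|\int\psi\,\mathsf J(T)-\int\psi_0\,\mathsf J(0)\Big|\le C(M)\int_0^T\!\!\int\mathsf w\Big(\big|r^{-1}\mathsf du-(\nabla u)^\circ z\big|+|\mathsf d\theta|\Big)dz\,dt .
$$

The $L^1(dy)$ norm of the double integral is at most

$$
C\big(r^{1/4}\|u\|_{L^1H^{5/4}}+r\|\theta\|_{L^1H^1}\big),
$$

which tends to zero.

At time zero, $\mathsf J(0,z)=J_0^{\delta,N}(y+rz)$. By continuity of translations, this differs from

$$
J_0(y)+\delta\big(\cos(y_1/r+z_1)B_1(y)+\sin(y_1/r+z_1)B_2(y)\big)
$$

by $o(1)$ in $L^1(\mathsf w\,dz\,dy)$. In the integral of this expression against $\psi_0$, change variables using $\det A(T)=1$ and $(A(T)^{-1}z)_1=\ell(T)\cdot z$. All the bounds are uniform in $\psi$, so the lemma follows. ∎

Next we derive the equation on the time scale $r^{-2}$. Fix $L>1$, and choose real even functions $\chi,\tilde\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ such that $\chi=1$ on $\{1/L\le|\xi|\le L\}$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Let $\mathsf P$ and $\mathsf G$ be the Fourier multipliers in $z$ with symbols $\chi$ and

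$$
\mathsf G(\xi)=\tilde\chi(\xi)\big(\tilde\gamma|\xi|^2I+(\tilde\alpha-\tilde\gamma)\xi\otimes\xi\big)^{-1}.
$$

Define

$$
\mathcal C(Q)\mathsf Z=-\sigma^2\big[\operatorname{ten}\big(Q^T\mathsf GQ(\mathsf e\times\mathsf Z\mathsf e)\big),\Lambda\big],\qquad \mathsf e=Q^Te.
$$

These operators are uniformly bounded for $\|\cdot\|_*$.

**Lemma 7.3 (Slow dynamics).** *For almost every $y$, with constants depending also on $L$,*

$$
\partial_t(\mathsf P\mathsf J+\mathsf c)=r^2\,\mathcal C(Q)\mathsf P\mathsf J+O_*\big(\mathfrak m+r(\mathfrak m\mathfrak o)^{1/2}+r^2\mathfrak m^{1/2}\big),
$$

*where the corrector satisfies $\|\mathsf c\|_*\lesssim(\mathfrak v\mathfrak o)^{1/2}+r^{1/2}$.*

*Proof.* By (5.2), $\mathsf D_t\mathsf dv=\mathsf dq-\mathsf du$. Therefore

$$
\partial_t\big(\mathsf J-r^{-1}\nabla\cdot(\mathsf dv\,\mathsf J)\big)=\mathsf D_t\mathsf J-r^{-1}\nabla\cdot(\mathsf dq\,\mathsf J+\mathsf dv\,\mathsf D_t\mathsf J)+r^{-2}\partial_i\partial_j(\mathsf du_i\,\mathsf dv_j\,\mathsf J),
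$$

with summation over $i,j$. The last two terms are $O_*(\mathfrak m)$. In (7.2) we may replace $\mathsf J$ on the right by $\Lambda$, at the cost $O_*(r(\mathfrak m\mathfrak o)^{1/2})$. Since $\mathsf P$ annihilates constants and $\nabla\cdot v=0$, we obtain

$$
\partial_t\Big(\mathsf P\mathsf J-r^{-1}\mathsf P\nabla\cdot\big(\mathsf dv(\mathsf J-\Lambda)\big)\Big)=[\operatorname{ten}(Q^T\mathsf P\theta^\flat),\Lambda]+O_*\big(\mathfrak m+r(\mathfrak m\mathfrak o)^{1/2}\big).\tag{7.6}
$$

By (5.1), the balance of angular momentum has the form

$$
-\mathcal L\theta=-\sigma^2b-D_t(J\theta)+\kappa\nabla\times u+O(|\theta|).
$$

We have $(\nabla\times u)^\flat=r^{-1}\nabla\times\mathsf du=O_*(\mathfrak m^{1/2})$ and $\mathsf D_t(J\theta)^\flat=\partial_t(J\theta)^\flat+O_*(\mathfrak m)$. Since $\mathsf P\theta^\flat=r^2\mathsf G\mathsf P(-\mathcal L\theta)^\flat$, it follows that

$$
\mathsf P\theta^\flat=-r^2\sigma^2\mathsf G\mathsf Pb^\flat-r^2\partial_t\mathsf G\mathsf P(J\theta)^\flat+O_*\big(r^2(\mathfrak m^{1/2}+\mathfrak m)\big).
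$$

Insert this in (7.6), using $b^\flat=Q(\mathsf e\times\mathsf J\mathsf e)$. Moving $Q^T$ inside the time derivative costs $O_*(r^2(\mathfrak m^{1/2}+\mathfrak m))$, because $|Q'|\lesssim1+|\theta^\circ|$. This gives the stated equation with

$$
\mathsf c=-r^{-1}\mathsf P\nabla\cdot\big(\mathsf dv(\mathsf J-\Lambda)\big)+r^2\big[\operatorname{ten}\big(Q^T\mathsf G\mathsf P(J\theta)^\flat\big),\Lambda\big].
$$

The bound on $\mathsf c$ follows from the Cauchy–Schwarz inequality and $\int\mathsf w|\theta^\flat|\lesssim r^{-3/2}\|\theta\|_{L^2}$. ∎

### 7.2. Synthesis

*Proof of Proposition 7.1.* Suppose the conclusion fails for some $K$. Take $\delta_n\to0$. For each $n$ there are infinitely many $N$ for which some solution with data $(U_0,J_0^{\delta_n,N})$ has

$$
\mathcal E_\infty>\mathfrak e_0-K\delta_n^2.\tag{7.7}
$$

**Step 1: Choice of times and frequencies.** Fix $n$. By (7.1) and Proposition 4.2, a subsequence of these solutions converges, as $N\to\infty$, to a solution with data $(U_0,J_0)$. Its final energy is at most $\mathfrak e_0$.

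Choose $T_n\ge n$ at which this limit has energy less than $\mathfrak e_0+\delta_n^2$, the energies converge, and (6.2) holds for every member of the subsequence. Then choose $N=N_n$ so large that the corresponding solution $(U^n,J^n)$ satisfies

$$
\varepsilon^n(T_n)\le(K+1)\delta_n^2,\qquad r_n\le\delta_n^4.\tag{7.8}
$$

By Lemma 7.2 we may also require that (7.5), with $T=T_n$, is at most $\delta_n^2$ outside a set of measure $1/n$.

**Step 2: The background is uniformly close to one state.** The data of $(U^n,J^n)$ converge strongly to $(U_0,J_0)$. By Proposition 4.2, a subsequence converges to a solution $(U^*,J^*)$, with $J^n(t)\to J^*(t)$ in $L^2$ for each $t$. By (7.7), $\mathcal E^*(T)\ge\mathfrak e_0$ for almost every $T$. Hence $\mathcal E_\infty^*=\mathfrak e_0$, and (6.2) gives

$$
\lim_{T\to\infty}\limsup_n\varepsilon^n(T)=0 .
$$

Apply Theorem 5.6 to $J^n$ with its parameters $T_1,T_2,r$ held fixed, and let $n\to\infty$. Then let $T_2\to\infty$, $r\to0$ and $T_1\to\infty$, in that order. We obtain

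$$
\sup_{t\ge T_n}\|\hat J^n(t)-J_\infty^*\|_{L^2}\to0.\tag{7.9}
$$

By (6.1) and the hypothesis on $\mathfrak e_0$, we have $\int h_\infty^*<\lambda_*$. So the set $\{h_\infty^*<\lambda_*\}$ has some measure $m>0$.

**Step 3: Choice of a particle.** Use the slow time $s=r_n^2(t-T_n)$. For the $n$th solution, define

$$
\beta_n(y)=\mathfrak o(T_n)+\int_0^\infty\exp(-s)\Big(\mathfrak o+|a^\circ|+\big|h^\circ-h_\infty^*(X^n(T_n,y))\big|\Big)ds .
$$

We claim that $\|\beta_n\|_{L^1}\to0$. For $\mathfrak o$, use (7.9), $r_n\to0$, and continuity of translations of $J_\infty^*$. For $a^\circ$, use (7.9). For the last term, use (7.9) and

$$
\sup_{t\ge T_n}\|h_\infty^*\circ X^n(t)-h_\infty^*\circ X^n(T_n)\|_{L^1}\to0 .
$$

This last limit follows from Lemma 5.3, by approximating $h_\infty^*$ in $L^1$ with Lipschitz functions.

By Lemma 5.3, (7.3), (7.8) and Chebyshev's inequality, there is $L$, independent of $n$, such that

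$$
1/L\le|\ell(T_n,y)|\le L,\qquad \mathfrak v(T_n)+\int_{T_n}^\infty\mathfrak m\,dt\le L\delta_n^2\tag{7.10}
$$

outside a set of measure $m/2$. For large $n$ we can therefore choose labels $y_n$, outside the exceptional null sets, such that:

- (7.10) holds at $y_n$;
- the quantity (7.5) is at most $\delta_n^2$ at $y_n$;
- $\beta_n(y_n)\to0$ and $h_\infty^*(X^n(T_n,y_n))<\lambda_*$.

From now on all quantities refer to this particle. We write $Q_n,\mathsf e_n,\Lambda_n,\phi_n$, and $\ell_n=\ell(T_n,y_n)$.

**Step 4: Reduction to an ordinary differential equation.** Let $\mathcal C_n(Q)$ be the linear map on symmetric matrices obtained from $\mathcal C(Q)$ by replacing $\mathsf G$ with the matrix $\mathsf G(\ell_n)$. For $i=1,2$ let

$$
\frac d{ds}\mathsf Z_i^n=\mathcal C_n(Q_n(s))\mathsf Z_i^n,\qquad \mathsf Z_i^n(0)=B_i(y_n).
$$

The wave $\mathsf W=\delta_n(\cos\phi_n\,\mathsf Z_1^n+\sin\phi_n\,\mathsf Z_2^n)$ solves $\partial_s\mathsf W=\mathcal C(Q_n)\mathsf W$. Since $\chi(\ell_n)=1$, we have $\|\mathsf P\mathsf J-\mathsf W\|_*=O(\delta_n^2)$ at $s=0$.

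Fix $\bar s>0$. By (7.10), the integral in $t$ of the error in Lemma 7.3, over the window $0\le s\le\bar s$, is at most

$$
C\Big(\delta_n^2+\delta_n\Big(\int_0^{\bar s}\mathfrak o\,ds\Big)^{1/2}+r_n\delta_n\bar s^{1/2}\Big)=o(\delta_n).
$$

By (7.8) and (7.10), the corrector satisfies

$$
\|\mathsf c|_{s=0}\|_*=o(\delta_n),\qquad \int_0^{\bar s}\|\mathsf c\|_*^2\,ds\le C(r_n^2\delta_n^2+r_n\bar s)=o(\delta_n^2).
$$

Thus, for $s\le\bar s$,

$$
\|(\mathsf P\mathsf J-\mathsf W)(s)\|_*\le o(\delta_n)+\|\mathsf c(s)\|_*+C\int_0^s\|\mathsf P\mathsf J-\mathsf W\|_*\,ds' .
$$

Gronwall's inequality gives $\int_0^{\bar s}\|\mathsf P\mathsf J-\mathsf W\|_*^2\,ds=o(\delta_n^2)$.

On the other hand, (7.4) and (7.10) give

$$
\int_0^\infty\|\mathsf e_n\times(\mathsf P\mathsf J)\mathsf e_n\|_*^2\,ds\le C\delta_n^2 .
$$

The phases and wave vectors range over a compact set, and the wave vectors are nonzero. Hence $\|\cos\phi_n\,p_1+\sin\phi_n\,p_2\|_*\ge c_L(|p_1|+|p_2|)$ for all vectors $p_1,p_2$. We conclude that

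$$
\limsup_n\int_0^{\bar s}\sum_{i=1}^2|\mathsf e_n\times\mathsf Z_i^n\mathsf e_n|^2\,ds\le C_1,\tag{7.11}
$$

where $C_1$ does not depend on $\bar s$.

**Step 5: Averaging over the spin.** Pass to a subsequence along which $\Lambda_n\to\Lambda$, $\ell_n\to\ell$, and $\mathsf Z_i^n\to\mathsf Z_i$ locally uniformly. We may also assume that $Q_n$ generates a Young measure $(\nu_s)_{s>0}$ on $SO(3)$. The matrix $\Lambda$ is split, and $\mathsf Z_1(0),\mathsf Z_2(0)$ form an orthonormal basis of $\mathcal T(\Lambda)$.

We have $|a^\circ|=|\mathsf e_n\times\Lambda_n\mathsf e_n|$ and $h^\circ=\Lambda_n\mathsf e_n\cdot\mathsf e_n$. By the choice of $y_n$, for almost every $s$ and $\nu_s$-almost every $Q$, the vector $\mathsf e=Q^Te$ satisfies

$$
\Lambda\mathsf e=h\mathsf e\ \text{ for some }h\le\lambda_*,\qquad\text{and hence }\Pi\mathsf e=0.\tag{7.12}
$$

For a smooth function $F$ on $SO(3)$,

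$$
r_n^2\frac d{ds}F(Q_n)=\sigma\,dF(Q_n)[E_3Q_n]+O(|\theta^\circ|),
$$

and $\int_0^\infty|\theta^\circ|^2ds\le Lr_n^2\delta_n^2$. It follows that $\int dF(Q)[E_3Q]\,d\nu_s=0$ for almost every $s$. Thus $\nu_s$ is invariant under left multiplication by rotations about $e$.

Such rotations do not change $\mathsf e$. Averaged over them, $Q^T\mathsf G(\ell)Q$ acts on $\mathsf e^\perp$ as multiplication by

$$
g=\tfrac12\big(\mathsf G_{11}(\ell)+\mathsf G_{22}(\ell)\big)>0 .
$$

Now use $\operatorname{ten}(\mathsf e\times p)=p\otimes\mathsf e-\mathsf e\otimes p$ and (7.12). We find that every linear combination $\mathsf Z$ of $\mathsf Z_1,\mathsf Z_2$ solves

$$
\mathsf Z'=\sigma^2g\int\Big(\mathsf e\otimes(\Lambda-h)\mathsf Z\mathsf e+(\Lambda-h)\mathsf Z\mathsf e\otimes\mathsf e\Big)d\nu_s .
$$

**Step 6: The wave does not decay.** Put $\mathsf Y=\Pi\mathsf Z\Pi^\perp$. By (7.12),

$$
\mathsf Y'=\sigma^2g\int(\Lambda-h)\mathsf Y\mathsf e\otimes\mathsf e\,d\nu_s,\qquad
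\frac12\frac d{ds}|\mathsf Y|^2=\sigma^2g\int(\Lambda-h)\mathsf Y\mathsf e\cdot\mathsf Y\mathsf e\,d\nu_s\ge0,
$$

because $\Lambda-h$ is positive on the range of $\Pi$. With $\mathsf Y_i=\Pi\mathsf Z_i\Pi^\perp$, we deduce that for all $s$ and all $\xi\in\mathbb R^2$,

$$
|\xi_1\mathsf Y_1(s)+\xi_2\mathsf Y_2(s)|^2\ge\tfrac12|\xi|^2 .
$$

The matrices $M$ with $M=\Pi M\Pi^\perp$ form a two-dimensional space. The adjoint map therefore obeys the same lower bound: $\sum_i(\mathsf Y_i:M)^2\ge\frac12|M|^2$.

Take $M=\mathsf n\otimes\mathsf e$, where $\mathsf n$ is a unit vector in the range of $\Pi$. Since $\mathsf n\perp\mathsf e$,

$$
\sum_i|\mathsf e\times\mathsf Z_i\mathsf e|^2\ge\sum_i(\mathsf n\cdot\mathsf Z_i\mathsf e)^2\ge\tfrac12\qquad\nu_s\text{-almost everywhere.}
$$

Passing to the limit in (7.11) gives $\bar s/2\le C_1$ for every $\bar s$, a contradiction. ∎

## 8. Selection of the major axis

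Take $\underline\lambda=\lambda_1$ and $\overline\lambda=\lambda_3$. By (6.1),

$$
\mathcal R=\{(U_0,J_0)\in\mathcal H\times\mathcal X:\ \mathfrak e(U_0,J_0)=0\}.
$$

We work in the relaxed set

$$
\mathcal K=\{J\in\mathcal J:\ \operatorname{tr}J=\lambda_1+\lambda_2+\lambda_3\},
$$

which is a compact metrizable space in the weak $L^2$ topology. By Lemma A.3, $\mathcal X$ is dense in $\mathcal K$. The weak and strong topologies agree on $\mathcal X$, because the $L^2$ norm is constant there.

*Proof of Theorem 1.4.* By Lemma 6.1, the sets $\{\mathfrak e<\sigma^2\epsilon\}$ are open, so $\mathcal R$ and its slices are $G_\delta$ sets. Fix $U_0$ and omit it from the notation. By Baire's theorem, it suffices to show that $\{\mathfrak e<\sigma^2\epsilon\}$ is dense in $\mathcal X$ for all small $\epsilon>0$.

Let $\mathcal W_0$ be an open subset of $\mathcal K$ containing some $\tilde J\in\mathcal X$. It is enough to find $J^\sharp\in\mathcal W_0$ with

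$$
\mathfrak e(J^\sharp)\le\sigma^2\epsilon/2.\tag{8.1}
$$

Indeed, $\mathcal W_0\cap\{\mathfrak e<\sigma^2\epsilon\}$ is then open and nonempty, so it meets $\mathcal X$.

**Step 1: Room for oscillations.** Put $\lambda_*=\lambda_3-\epsilon$, with $\epsilon$ so small that no $\lambda_i$ lies in $[\lambda_*,\lambda_3)$. For small $\vartheta>0$, the field

$$
J^{\rm in}=(1-\vartheta)\tilde J+\tfrac{\vartheta}{3}(\lambda_1+\lambda_2+\lambda_3)I
$$

belongs to $\mathcal W_0$. Its eigenvalues are constant, lie on both sides of $\lambda_*$, and are at distance at least $2\varrho$ from $\{\lambda_1,\lambda_*,\lambda_3\}$, for some $\varrho>0$.

Let $C_0$ be the constant of Lemma A.2 for this $\varrho$, and set

$$
K=C_0\big(1+\mathfrak e(J^{\rm in})\big)/\varrho,\qquad \mathsf s(J)=\|J\|_{L^2}^2-\|J^{\rm in}\|_{L^2}^2 .
$$

Let $\mathcal G$ be the set of $J\in\mathcal K$ such that:

1. $\mathsf s(J)\ge0$, and almost everywhere the ordered eigenvalues of $J$ are within $C_0\mathsf s(J)$ of those of $J^{\rm in}$;
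2. $\mathfrak e(J)+K\mathsf s(J)\le\mathfrak e(J^{\rm in})$.

Then $J^{\rm in}\in\mathcal G$. Condition (2) forces $C_0\mathsf s(J)\le\varrho$, so every element of $\mathcal G$ is split almost everywhere.

**Step 2: Exhaustion.** Suppose an open set $\mathcal W_j$ meeting $\mathcal G$ has been chosen. Pick $J^j\in\mathcal G\cap\mathcal W_j$ with

$$
\mathsf s(J^j)\ge\sup_{\mathcal G\cap\mathcal W_j}\mathsf s-2^{-j}.
$$

The function $\mathfrak e$ is upper semicontinuous and $\mathsf s$ is lower semicontinuous. So $J^j$ has an open neighbourhood $\mathcal W_{j+1}$, with diameter at most $2^{-j}$ and closure contained in $\mathcal W_j$, on which

$$
\mathfrak e<\mathfrak e(J^j)+2^{-j},\qquad \mathsf s>\mathsf s(J^j)-2^{-j}.\tag{8.2}
$$

The fields $J^j$ converge weakly to some $J^\sharp\in\bigcap_j\mathcal W_j$. By (8.2), $\mathsf s(J^\sharp)\ge\limsup\mathsf s(J^j)$, so the convergence is strong. Condition (1) therefore passes to the limit. Condition (2) passes to the limit by the first inequality in (8.2). Thus $J^\sharp\in\mathcal G$, and

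$$
\sup_{\mathcal G\cap\mathcal W_j}\mathsf s\le\mathsf s(J^\sharp)+2^{1-j}.\tag{8.3}
$$

**Step 3: Conclusion.** Suppose that (8.1) fails. Then Proposition 7.1 applies to $J^\sharp$. It gives $\delta>0$ such that

$$
\mathfrak e\big((J^\sharp)^{\delta,N}\big)\le\mathfrak e(J^\sharp)-K\delta^2\quad\text{for all large }N.
$$

By (7.1) and Lemma A.2, these fields belong to $\mathcal G$ and have $\mathsf s=\mathsf s(J^\sharp)+\delta^2$. They converge weakly to $J^\sharp$, so they enter every $\mathcal W_j$. This contradicts (8.3) once $2^{1-j}<\delta^2$. Hence (8.1) holds. ∎

## Appendix A. Identities involving the microinertia

**Lemma A.1.** *Let $J$ and $J'$ be symmetric matrices.*

1. *If $\Xi$ is antisymmetric, then $[\Xi,J]:J'=-J:[\Xi,J']$.*
2. *The map $[E_3,\cdot]$ preserves the spaces of block-diagonal and off-diagonal symmetric matrices. The maps $[E_1,\cdot]$ and $[E_2,\cdot]$ send each of these spaces into the other.*
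3. *We have $[\Omega,J]e=\sigma b+\theta\times Je-J(\theta\times e)$ and $[\Omega,J]e\cdot e=-2\theta\cdot b$.*

*Proof.* Item (1) follows from cyclicity of the trace. The two spaces in (2) are the $\pm1$ eigenspaces of conjugation by $\operatorname{diag}(1,1,-1)$. This conjugation fixes $E_3$ and reverses the signs of $E_1$ and $E_2$. For (3), write $[\Omega,J]e=\omega\times Je-J(\omega\times e)$ and use $e\times Je=b$. ∎

**Lemma A.2.** *There is $C_0=C_0(\varrho,\overline\lambda)$ with the following property. If $\Lambda$ is split, $B\in\mathcal T(\Lambda)$, $|B|=1$ and $0<\delta<\varrho$, then the ordered eigenvalues of $\Lambda+\delta B$ are within $C_0\delta^2$ of those of $\Lambda$.*

*Proof.* Work in an eigenbasis of $\Lambda$, with eigenvalues $\Lambda_i$. Put $\Xi_{ij}=B_{ij}/(\Lambda_j-\Lambda_i)$ when $\Lambda_i$ and $\Lambda_j$ lie on opposite sides of $\lambda_*$, and $\Xi_{ij}=0$ otherwise. Then $\Xi$ is antisymmetric, $|\Xi|\le1/(2\varrho)$, and $[\Xi,\Lambda]=B$. Hence

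$$
\Lambda+\delta B=\exp(\delta\Xi)\Lambda\exp(-\delta\Xi)+O(\delta^2),
$$

and Weyl's inequality applies. ∎

**Lemma A.3.** *The set $\mathcal X$ is weakly dense in $\mathcal K$.*

*Proof.* Since $\mathcal K$ is defined by convex pointwise constraints, averaging over small cubes reduces the claim to piecewise constant fields. A triple in $[\lambda_1,\lambda_3]^3$ with sum $\lambda_1+\lambda_2+\lambda_3$ is majorized by $(\lambda_1,\lambda_2,\lambda_3)$, so it is a convex combination of permutations of that triple. Each value of the field is therefore a convex combination of matrices with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. On each cube, alternate these matrices in thin layers with the corresponding volume fractions, and let the thickness tend to zero. ∎

## References

[1] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004), 227–260.

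[2] P. Braz e Silva and E. G. Santos, Global weak solutions for asymmetric incompressible fluids with variable density, *C. R. Acad. Sci. Paris, Ser. I* 346 (2008), 575–578.

[3] D. Bresch and P.-E. Jabin, Global existence of weak solutions for compressible Navier–Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, *Ann. of Math.* 188 (2018), 577–684.

[4] H. Brezis and F. E. Browder, A general principle on ordered sets in nonlinear functional analysis, *Adv. Math.* 21 (1976), 355–364.

[5] A.-L. Dalibard, J. Guillod and A. Leblond, Long-time behavior of the Stokes-transport system in a channel, arXiv:2306.00780.

[6] C. De Lellis and L. Székelyhidi Jr., The Euler equations as a differential inclusion, *Ann. of Math.* 170 (2009), 1417–1436.

[7] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

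[8] K. Disser, G. P. Galdi, G. Mazzone and P. Zunino, Inertial motions of a rigid body with a cavity filled with a viscous liquid, *Arch. Ration. Mech. Anal.* 221 (2016), 487–526.

[9] A. C. Eringen, Theory of micropolar fluids, *J. Math. Mech.* 16 (1966), 1–18.

[10] G. P. Galdi, Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity, arXiv:1704.01438.

[11] G. P. Galdi and S. Rionero, A note on the existence and uniqueness of solutions of the micropolar fluid equations, *Internat. J. Engrg. Sci.* 15 (1977), 105–108.

[12] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.

[13] G. Łukaszewicz, *Micropolar Fluids: Theory and Applications*, Birkhäuser, 1999.

[14] A. C. Eringen, *Microcontinuum Field Theories II: Fluent Media*, Springer, 2001.

[15] A. Remond-Tiedrez and I. Tice, Anisotropic micropolar fluids subject to a uniform microtorque: the unstable case, *Comm. Math. Phys.* 381 (2021); arXiv:1910.12942.

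[16] A. Remond-Tiedrez and I. Tice, Anisotropic micropolar fluids subject to a uniform microtorque: the stable case, *Anal. PDE* 17 (2024), 41–132.

[17] N. Stevenson and I. Tice, Analysis of micropolar fluids: existence of potential microflow solutions, nearby global well-posedness, and asymptotic stability, arXiv:2001.07166.
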